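\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[all]{xy}

\def\Hom{\mathop{\rm Hom}\nolimits}
\def\Ext{\mathop{\rm Ext}\nolimits}
\def\Ker{\mathop{\rm Ker}\nolimits}
\def\Coker{\mathop{\rm Coker}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\mod{\mathop{\rm mod}\nolimits}
\def\id{\mathop{\rm id}\nolimits}
\def\Tr{\mathop{\rm Tr}\nolimits}

\title{\Large \bf A Short Proof of the Characterization of Gorenstein
Rings by Torsionfree Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\baselineskip=18pt
\maketitle

\begin{abstract}
For a two-sided Noetherian ring $R$, C. Huang and Z. Huang
characterized the condition that $R$ be Gorenstein of self-injective
dimension at most $n$ by the Gorenstein, torsionfree and left
orthogonal dimensions of finitely generated modules. We give a short,
self-contained proof of their theorem. It rests on one observation:
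if $M$ has torsionfree dimension at most $n$, then any map from the
transpose of $M$ to an $n$-syzygy induces zero on $\Ext^j(-,R)$ for
all $j\geq 1$. The same argument gives Zaks' lemma that the two
self-injective dimensions of $R$ agree when both are finite.
\end{abstract}

\vspace{0.5cm}

\centerline{\bf 1. Introduction}

\vspace{0.2cm}

We fix a ring $R$ which is Noetherian on both sides. The finitely
generated left and right $R$-modules form the categories $\mod R$ and
$\mod R^{op}$, and $\id$ stands for injective dimension. Put
$(-)^*=\Hom(-,R)$ and
$${^{\bot}{_RR}}=\{M\in\mod R\ |\ \Ext^i_R(M,R)=0\ \text{for all}\ i\geq 1\},$$
and define ${^{\bot}R_R}\subseteq\mod R^{op}$ in the same way. All
definitions and results below apply also to $R^{op}$.

Every module in $\mod R$ is a {\it $0$-syzygy}. For $n\geq 1$, a
module $Y$ is an {\it $n$-syzygy} if there is an exact sequence
$0\to Y\to Q\to Y'\to 0$ in $\mod R$ with $Q$ projective and $Y'$ an
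$(n-1)$-syzygy. A {\it transpose} of $M\in\mod R$ is a right module
$\Tr M=\Coker d^*$, where $P_1\xrightarrow{d}P_0\to M\to 0$ is a
projective presentation in $\mod R$. It is unique up to projective
summands ([1]), so the groups $\Ext^i_{R^{op}}(\Tr M,R)$ with
$i\geq 1$ do not depend on the presentation.

\vspace{0.2cm}

{\bf Definition 1.1} ([1]). A module $X\in\mod R$ is {\it
$\infty$-torsionfree} if $\Tr X\in{^{\bot}R_R}$. If in addition
$X\in{^{\bot}{_RR}}$, then $X$ has {\it Gorenstein dimension zero}.

\vspace{0.2cm}

{\bf Definition 1.2} ([1], [4], [5]). For $M\in\mod R$, consider the
exact sequences
$$0\to X_n\to\cdots\to X_1\to X_0\to M\to 0\eqno{(1.1)}$$
in $\mod R$. The infimum of their lengths $n$ (with
$\inf\emptyset=\infty$) is called

(1) the {\it Gorenstein dimension} of $M$, when all $X_i$ are required
to have Gorenstein dimension zero;

(2) the {\it torsionfree dimension} of $M$, when all $X_i$ are
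required to be $\infty$-torsionfree;

(3) the {\it left orthogonal dimension} of $M$, when all $X_i$ are
required to lie in ${^{\bot}{_RR}}$.

\vspace{0.2cm}

The ring $R$ is {\it Gorenstein} when $\id_RR$ and $\id_{R^{op}}R$ are
finite and equal. This property was characterized through the
Gorenstein dimension by Auslander and Bridger [1] for commutative
local rings, and by Hoshino [3] for Artinian algebras. For the latter,
Z. Huang [5] gave a version with the left orthogonal dimension.
C. Huang and Z. Huang [4] then introduced the torsionfree dimension
and proved the following theorem for all two-sided Noetherian rings.

\vspace{0.2cm}

{\bf Theorem 1.3} ([4, Theorem 1.4]). {\it Given $n\geq 0$, each of
the five conditions below implies the others.

(1) $\id_RR=\id_{R^{op}}R\leq n$.

(2) The Gorenstein dimension is at most $n$ on $\mod R$.

(3) The Gorenstein dimension is at most $n$ on $\mod R^{op}$.

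(4) The torsionfree dimension is at most $n$ on both $\mod R$ and
$\mod R^{op}$.

(5) The left orthogonal dimension is at most $n$ on both $\mod R$ and
$\mod R^{op}$.}

\vspace{0.2cm}

The difficulty is the change of sides: a bound for the torsionfree
dimension of left modules has to give a bound for $\id_{R^{op}}R$. In
[4] this takes four stages. First, $n$-torsionfree modules are
described as special syzygies ([4, Proposition 2.1]). Next, three
push-out diagrams and an induction embed a module of torsionfree
dimension at most $n$ in one of projective dimension at most $n$
([4, Propositions 3.2 and 3.4, Corollary 3.5]). These embeddings are
then assembled, by an infinite product and a direct limit, to bound
the flat dimension of injective modules ([4, Lemma 3.8]). Finally, a
formula of Iwanaga [9] turns this into the required bound. The
implications from (1) to (2) and (3) are quoted from [8]. Z. Huang
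later developed an axiomatic theory of such resolutions, with further
characterizations of Gorenstein rings, in [6] and [7].

Our aim is to replace all four stages by one dimension shift, applied
to a homomorphism instead of a module. The resulting proof needs no
embedding theorem, flat dimension, products or limits. Its tools are
the horseshoe and snake lemmas, the long exact sequence of $\Ext$, and
Baer's criterion. The paper is arranged as follows.

In Section 2, we prove two standard lemmas, so that no result of [4]
or [8] has to be assumed.

In Section 3, we prove the observation stated in the abstract and
deduce Theorem 1.3. The equality in (1), which is Zaks' lemma
[10, Lemma A], is obtained in the course of the proof.

In Section 4, which is not needed for Theorem 1.3, we note what the
argument gives towards a question in [4].

\vspace{0.5cm}

\centerline{\bf 2. Preliminaries}

\vspace{0.2cm}

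The first lemma is a form of Auslander and Bridger's exact sequence of
transposes [1, Lemma 3.9], which is also used in [4].

\vspace{0.2cm}

{\bf Lemma 2.1.} {\it Let $0\to K\to X\to M\to 0$ be exact in
$\mod R$, and let $\Tr M$ be any transpose of $M$. For suitable
transposes of $X$ and $K$, there is an exact sequence
$$\Tr M\xrightarrow{\ \alpha\ }\Tr X\longrightarrow\Tr K\longrightarrow 0$$
such that every map from $\Tr M$ to a projective module in
$\mod R^{op}$ factors through $\alpha$.}

\vspace{0.2cm}

{\it Proof.} Let $d:P_1\to P_0$ be the presentation defining $\Tr M$,
and let $d':P_1'\to P_0'$ be a presentation of $K$. The horseshoe
lemma gives a commutative diagram with split exact rows
$$\xymatrix{
0\ar[r] & P_1'\ar[r]\ar[d]^{d'} & P_1'\oplus P_1\ar[r]\ar[d]^{e}
& P_1\ar[r]\ar[d]^{d} & 0\\
0\ar[r] & P_0'\ar[r] & P_0'\oplus P_0\ar[r] & P_0\ar[r] & 0}$$
in which the cokernels of the vertical maps form the given sequence.
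Applying $(-)^*$ and taking cokernels yields the sequence of
transposes. Since $(-)^*$ is left exact and finitely generated
projective modules are reflexive, $\alpha^*$ is identified with the
induced map $\Ker e\to\Ker d$. This map is onto by the snake lemma,
because $K\to X$ is injective. So every map $\Tr M\to R$ factors
through $\alpha$, and hence so does every map from $\Tr M$ to a direct
summand of some $R^r$. \hfill$\square$

\vspace{0.2cm}

Part (1) of the next lemma appears as [4, Proposition 3.10], and part
(2) is well known. We use Baer's criterion in the form: $\id_RR\leq n$
if and only if $\Ext_R^{n+1}(M,R)=0$ for all $M\in\mod R$.

\vspace{0.2cm}

{\bf Lemma 2.2.} {\it (1) The supremum of the left orthogonal
dimension on $\mod R$ is $\id_RR$.

(2) If $\id_{R^{op}}R<\infty$, then the Gorenstein dimension and the
left orthogonal dimension coincide on $\mod R$.}

\vspace{0.2cm}

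{\it Proof.} (1) If $\id_RR\leq n$, then all $n$-syzygies lie in
${^{\bot}{_RR}}$. So for any $M\in\mod R$, a truncated projective
resolution is a sequence (1.1) with all $X_i\in{^{\bot}{_RR}}$.
Conversely, dimension shifting along such a sequence gives
$\Ext_R^{n+1}(M,R)\cong\Ext_R^1(X_n,R)=0$. Thus $\id_RR\leq n$ if
every $M$ has one.

(2) It suffices to show that any $X\in{^{\bot}{_RR}}$ is
$\infty$-torsionfree. Dualizing a projective resolution
$\cdots\to P_1\to P_0\to X\to 0$ in $\mod R$ gives an exact sequence
$$0\to\Tr X\to P_2^*\to P_3^*\to\cdots.$$
Hence $\Tr X$ is an $m$-syzygy for $m=\id_{R^{op}}R$, and so it lies
in ${^{\bot}R_R}$. \hfill$\square$

\vspace{0.5cm}

\centerline{\bf 3. Torsionfree dimension and maps to syzygies}

\vspace{0.2cm}

From now on we write $E^j$ for the contravariant functor
$\Ext^j_{R^{op}}(-,R)$. The next proposition is the key step. The
general device of following a map through a resolution one term at a
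time is familiar from the ghost lemma (see [2]), although that lemma
is not used here.

\vspace{0.2cm}

{\bf Proposition 3.1.} {\it Let $M\in\mod R$ have torsionfree
dimension at most $n$, let $\Tr M$ be any transpose of $M$, and let
$Y\in\mod R^{op}$ be an $n$-syzygy. Then $E^j(f)=0$ for every
homomorphism $f:\Tr M\to Y$ and every $j\geq 1$.}

\vspace{0.2cm}

{\it Proof.} The proof is by induction on $n$. If $n=0$, then
$E^j(\Tr M)=0$ by definition.

Let $n\geq 1$. The hypotheses provide exact sequences of finitely
generated modules
$$0\to K\to X\to M\to 0\qquad\text{and}\qquad
0\to Y\xrightarrow{\ \iota\ }Q\to Y'\to 0,$$
where $X$ is $\infty$-torsionfree, $K$ has torsionfree dimension at
most $n-1$, $Q$ is projective, and $Y'$ is an $(n-1)$-syzygy. Take
$\alpha$ as in Lemma 2.1, so that $\iota f=h\alpha$ for some
$h:\Tr X\to Q$. Then $h$ carries $W=\Im\alpha$ into $\iota(Y)$, and
we obtain a commutative diagram with exact rows
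$$\xymatrix{
0\ar[r] & W\ar[r]\ar[d]^{u} & \Tr X\ar[r]\ar[d]^{h}
& \Tr K\ar[r]\ar[d]^{f'} & 0\\
0\ar[r] & Y\ar[r]^{\iota} & Q\ar[r] & Y'\ar[r] & 0}$$
in which $f$ factors through $u$. The connecting maps of the two rows
fit into a commutative square
$$\xymatrix{
E^j(Y)\ar[r]\ar[d]_{E^j(u)} & E^{j+1}(Y')\ar[d]^{E^{j+1}(f')}\\
E^j(W)\ar[r]^-{\delta} & E^{j+1}(\Tr K).}$$
Here $E^{j+1}(f')=0$ by the induction hypothesis, and $\delta$ is
injective because $E^j(\Tr X)=0$. Therefore $E^j(u)=0$, and so
$E^j(f)=0$. \hfill$\square$

\vspace{0.2cm}

The change of sides follows by taking $f$ to be an identity map.

\vspace{0.2cm}

{\bf Theorem 3.2} ([4, Theorem 3.6]). {\it If the torsionfree
dimension is at most $n$ on $\mod R$, then $\id_{R^{op}}R\leq n$.}

\vspace{0.2cm}

{\it Proof.} Let $N\in\mod R^{op}$, and choose a projective resolution
$\cdots\to Q_1\to Q_0\to N\to 0$ in $\mod R^{op}$. Put
$$Y=\Coker(Q_{n+1}\to Q_n)\qquad\text{and}\qquad
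M=\Coker(Q_n^*\to Q_{n+1}^*).$$
Then $M\in\mod R$, and $Y$ is both an $n$-syzygy and a transpose of
$M$. By Proposition 3.1, the identity of $Y$ induces zero on $E^1(Y)$.
Hence $E^{n+1}(N)\cong E^1(Y)=0$, and Baer's criterion applies.
\hfill$\square$

\vspace{0.2cm}

{\it Proof of Theorem 1.3.} Let $g(R)$, $t(R)$ and $o(R)$ be the
suprema on $\mod R$ of the Gorenstein, torsionfree and left orthogonal
dimensions, respectively. By Lemma 2.2(1), Theorem 3.2 and the
definitions,
$$\id_RR=o(R)\leq g(R)\qquad\text{and}\qquad
\id_{R^{op}}R\leq t(R)\leq g(R),$$
and likewise with $R$ and $R^{op}$ interchanged. So each of (1)--(5)
implies that $\id_RR\leq n$ and $\id_{R^{op}}R\leq n$.

Conversely, assume these two bounds. Then $g(R)=o(R)$ by Lemma 2.2(2),
whence
$$\id_{R^{op}}R\leq t(R)\leq g(R)=o(R)=\id_RR.$$
The same chain holds with $R$ and $R^{op}$ interchanged. Thus all the
numbers in the two chains are equal and at most $n$, which gives
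(1)--(5). \hfill$\square$

\vspace{0.5cm}

\centerline{\bf 4. A remark on a question}

\vspace{0.2cm}

Question 5.2 of [4] asks whether the converse of Theorem 3.2 holds. We
do not answer it here. However, the proof above uses only one $\Ext$
group for each term of the resolution, and when the hypothesis is
weakened accordingly, the converse is true.

\vspace{0.2cm}

{\bf Proposition 4.1.} {\it Let $n\geq 0$. Then $\id_{R^{op}}R\leq n$
if and only if every $M\in\mod R$ has an exact sequence {\rm (1.1)}
in $\mod R$ with $E^{i+1}(\Tr X_i)=0$ for $0\leq i\leq n$.}

\vspace{0.2cm}

{\it Proof.} If $\id_{R^{op}}R\leq n$, a truncated projective
resolution will do, since $X_i$ is projective for $i<n$ and
$E^{n+1}=0$.

For the converse, note that the conclusion of Proposition 3.1 holds
for a given $j\geq 1$ as soon as $M$ has a sequence (1.1) with
$E^{i+j}(\Tr X_i)=0$ for $0\leq i\leq n$. Indeed, this condition
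passes from $(M,n,j)$ to $(K,n-1,j+1)$, where $K=\Ker(X_0\to M)$, and
apart from the induction hypothesis the only vanishing used in that
proof is $E^j(\Tr X_0)=0$. The case $j=1$ is all that the proof of
Theorem 3.2 requires. \hfill$\square$

\vspace{0.5cm}

\begin{thebibliography}{10}

\bibitem{1} M. Auslander and M. Bridger, {\it Stable Module Theory},
Mem. Amer. Math. Soc. {\bf 94}, Amer. Math. Soc., Providence, RI, 1969.

\bibitem{2} J. D. Christensen, {\it Ideals in triangulated categories:
phantoms, ghosts and skeleta}, Adv. Math. {\bf 136} (1998), 284--339.

\bibitem{3} M. Hoshino, {\it Algebras of finite self-injective
dimension}, Proc. Amer. Math. Soc. {\bf 112} (1991), 619--622.

\bibitem{4} C. Huang and Z. Huang, {\it Torsionfree dimension of
modules and self-injective dimension of rings}, Osaka J. Math.
{\bf 49} (2012), 21--35; arXiv:0906.1253.

\bibitem{5} Z. Huang, {\it Selforthogonal modules with finite
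injective dimension}, Sci. China Ser. A {\bf 43} (2000), 1174--1181.

\bibitem{6} Z. Huang, {\it Homological dimensions relative to
preresolving subcategories}, Kyoto J. Math. {\bf 54} (2014), 727--757;
arXiv:1502.02354.

\bibitem{7} Z. Huang, {\it Homological dimensions relative to
preresolving subcategories II}, arXiv:2112.12977.

\bibitem{8} Z. Huang and G. Tang, {\it Self-orthogonal modules over
coherent rings}, J. Pure Appl. Algebra {\bf 161} (2001), 167--176.

\bibitem{9} Y. Iwanaga, {\it On rings with finite self-injective
dimension II}, Tsukuba J. Math. {\bf 4} (1980), 107--113.

\bibitem{10} A. Zaks, {\it Injective dimension of semi-primary rings},
J. Algebra {\bf 13} (1969), 73--86.

\end{thebibliography}

\end{document}
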